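\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Solvable models for arbitrary profiles]{Solvable models for Schr\"odinger operators with $\delta'$-like scaling: a criterion for arbitrary profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

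\begin{abstract}
We study the operators $-\frac{d^2}{dx^2}+U(x)+\e^{-2}V(\e^{-1}x)$ with a real locally integrable profile $V$, on which no decay condition is imposed. For potentials $U$ that grow at infinity, and for bounded $U$, we give necessary and sufficient conditions for norm resolvent convergence as $\e\to0$. Convergence was known for compactly supported profiles and, when $U=0$, for the Faddeev--Marchenko class. On each half-line the limit is always a Bessel operator with an effective mass, perturbed by $U$. We determine when the limit is a point interaction and which point interactions occur. We also extend the eigenvalue and eigenfunction estimates of Golovaty and Man'ko to multiple eigenvalues and to profiles with tails, with sharp orders.
\end{abstract}

\subjclass[2020]{34L40, 34B20, 81Q10}
\keywords{Schr\"odinger operator, point interaction, $\delta'$-potential, solvable model, zero-energy resonance, regular variation}

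\maketitle

\section*{Introduction}

A potential concentrated near a point is often replaced by boundary conditions at that point. The resulting point interaction models can be solved explicitly \cite{AGHH}. Such a replacement has to be justified by a limit theorem, in which the range of the potential tends to zero.

The scaling $\e^{-2}V(\e^{-1}x)$, which is that of the distribution $\delta'$, is critical for this question, because the potential and the second derivative then have the same homogeneity. One consequence is that the limit depends on whether the profile $V$ has a zero-energy resonance \cite{ACF,GM,GH10}. Another is that the tails of $V$ need not disappear in the limit. Earlier theorems on norm resolvent convergence exclude this second effect by a decay assumption. The weakest one known to us is $\int(1+|\xi|)|V(\xi)|\,d\xi<\infty$ \cite{GH13}. In this paper we drop the decay assumption and characterize the profiles for which a limit exists.

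\section{Problem Statement and Main Results}

\subsection{Problem Statement}
Let $V\in L_{1,\loc}(\R)$ and $U\in L_{\infty,\loc}(\R)$ be real, and put
\[
V_\e(x)=\e^{-2}V(\e^{-1}x),\qquad \ell_\e y=-y''+V_\e y .
\]
We call $V$ \emph{nonoscillatory} if the nontrivial real solutions of
\begin{equation}\label{zero}
-u''+V(\xi)u=0,\qquad \xi\in\R,
\end{equation}
have finitely many zeros. We work in either of two settings:
\begin{itemize}
\item[(I)] $U(x)\to+\infty$ as $|x|\to\infty$, and $V$ is nonoscillatory;
\item[(II)] $U$ is bounded, and \eqref{zero} is in the limit point case at $\pm\infty$.
\end{itemize}
The assumptions on $V$ only make the problem meaningful. In (II) the assumption says that the differential expression determines the operator. In (I) an oscillatory profile would send every energy level to $-\infty$ (Theorem~\ref{ThSpec}). In both settings $\ell_\e+U$ is selfadjoint on its maximal domain in $L_2(\R)$. We denote this operator by $\cH_\e$ and put $\cG_\e=(\cH_\e-i)^{-1}$. A \emph{point interaction} is a selfadjoint extension of $-\frac{d^2}{dx^2}+U$ from $C_0^\infty(\R\setminus\{0\})$.

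Golovaty and Man'ko \cite{GM} treated setting (I) for smooth $U$ and $V=\alpha\Psi\in C_0^\infty(\R)$. They assumed that the Dirichlet operators with potential $U$ on the two half-lines have no common eigenvalue. Their main theorem states that
\begin{equation}\label{GMest}
|\lambda^\e_{k+N}-\lambda_k|\le c\,\e,\qquad \|y^\e_{k+N}-v_k\|\le c\sqrt\e .
\end{equation}
Here $(\lambda_k^\e,y_k^\e)$ are the normalized eigenpairs of $\cH_\e$, $(\lambda_k,v_k)$ are those of a point interaction determined by $V$, and $N$ is the number of eigenvalues that tend to $-\infty$. We ask for which $V$ the family $\cH_\e$ has a limit, what the limit is, and how fast it is approached.

The answer involves only equation \eqref{zero}. Let $K(\xi,\tau)$ be its Cauchy function, that is, the solution in $\xi$ with $K(\tau,\tau)=0$ and $\partial_\xi K(\tau,\tau)=1$. The Cauchy function of $\ell_\e$ is $K_\e(x,t)=\e K(\e^{-1}x,\e^{-1}t)$. Let $\cZ_\e$ be the two-dimensional space of solutions of $\ell_\e y=0$, and put $I_j=(j-1,j+1)$ for $j\in\mathbb Z$. We consider three conditions as $\e\to0$.
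\begin{itemize}
\item[(A)] $K_\e$ has a nonzero $L_2$-limit on each of the squares $(1,2)^2$ and $(-2,-1)^2$.
\item[(B)] The planes $\cZ_\e$ converge in $L_2(-1,1)$, that is, the orthogonal projections onto them converge in norm.
\item[(C)] $K_\e$ converges in $L_2(I_j\times I_j)$ uniformly in $|j|\ge2$.
\end{itemize}

\subsection{Main Results and Structure of Paper}
The main result is Theorem~\ref{ThMain}: \emph{the operators $\cH_\e$ converge in the norm resolvent sense to a selfadjoint operator if and only if {\rm(A)} and {\rm(B)} hold in setting {\rm(I)}, and if and only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold in setting {\rm(II)}.} In setting (I) this convergence is equivalent to convergence of the eigenvalues $\lambda^\e_{k+N}$ and their eigenfunctions.

Section~\ref{SecAux} describes the spectrum of $\cH_\e$ and recovers $K_\e$ from the resolvent. In Section~\ref{SecZero} we show that (A) forces the limit of $\ell_\e$ to be
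\begin{equation}\label{l0}
\ell_0y=\frac1{m_\pm}\Bigl(-y''+\frac{\nu_\pm^2-1/4}{x^2}\,y\Bigr),\qquad \pm x>0,
\end{equation}
with real $m_\pm\ne0$ and real $\nu_\pm^2$, and we construct the limit operator $\cH$. For nonoscillatory profiles, (A) means that \eqref{zero} has solutions varying regularly in the mean, and (B) reduces to a condition on a single resonant solution.

Section~\ref{SecHist} discusses earlier work and gives examples. It also shows that (A) and (C) hold whenever $\xi\int_\xi^{\pm\infty}V$ has finite limits at $\pm\infty$, and proves a converse. Section~\ref{SecFund} treats the equation $\ell_\e y=f$.

Section~\ref{SecJust} contains the proof of the criterion and the description of the profiles that lead to point interactions. It ends with sharp estimates of the rate. In particular, \eqref{GMest} holds whenever $\int(1+\xi^2)|V|\,d\xi<\infty$. No assumption on multiplicities is needed if the second quantity in \eqref{GMest} is read as the distance to the eigenspace.

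\section{Spectrum of $\cH_\e$ and Auxiliary Results}\label{SecAux}

We write $\langle f,g\rangle=\int fg\,dx$, without conjugation, and $W(f,g)=fg'-f'g$. The characteristic function of a set $J$ is $\chi_J$, and the half-lines $\R_\pm$ are open.

Let $N\le\infty$ be the supremum of the dimensions of spaces of compactly supported $W_2^1$-functions on which $\int(|y'|^2+V|y|^2)\,d\xi$ is negative definite. By oscillation theory, $N<\infty$ if and only if $V$ is nonoscillatory \cite[Sec.~14]{W}. Let $\lambda_k^\e\ge-\infty$ be the minimax levels of
\[
a_\e[y]=\int_\R\bigl(|y'|^2+(U+V_\e)|y|^2\bigr)\,dx
\]
on the compactly supported $W_2^1$-functions.

\begin{theorem}\label{ThSpec}
Let $U(x)\to+\infty$ as $|x|\to\infty$. Then $\lambda_k^\e\to-\infty$ as $\e\to0$ for every finite $k\le N$. If $V$ is nonoscillatory, then for $\e$ less than some $\e_0$ the operator $\cH_\e$ is selfadjoint and bounded below, its spectrum is discrete, $\lambda^\e_{N+1}\ge\inf U$, and
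\begin{equation}\label{tail}
\lim_{a\to\infty}\ \sup_{\e<\e_0}\|\chi_{\{|x|>a\}}\cG_\e\|=0 .
\end{equation}
\end{theorem}

\begin{proof}
Rescale a $k$-dimensional space from the definition of $N$. The supports shrink to the origin, so $\lambda_k^\e\le-c\e^{-2}+C$ with $c>0$.

Let $V$ be nonoscillatory. By Sturm's comparison theorem so is $V_\e+U-\inf U$, and a nonoscillatory equation is in the limit point case at $\pm\infty$ \cite{Ha}. Thus $\cH_\e$ is selfadjoint, and the compactly supported functions in its domain form a core. By the definition of $N$, the spectral subspace of $(-\infty,\inf U)$ has dimension at most $N$.

For small $\e$ the equation $\ell_\e y=0$ has a solution without zeros in $|x|\ge1$. Hence $a_\e[y]\ge\int U|y|^2dx$ for $y$ supported there. Take a smooth real $\zeta$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $y$ in the core,
\[
\int_\R U\zeta^2|y|^2dx\le a_\e[\zeta y]=\re\langle\cH_\e y,\zeta^2\bar y\rangle+\|\zeta'y\|^2 .
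\]
This gives \eqref{tail}. For a bounded interval $J$ the operator $\chi_J\cG_\e$ has a square integrable kernel. Therefore $\cG_\e$ is compact.
\end{proof}

A \emph{frame} is a row $F=(F_1,F_2)$ of solutions with $W(F_1,F_2)=1$. For any frame of $\ell_\e$,
\begin{equation}\label{Kframe}
K_\e(x,t)=F_2(x)F_1(t)-F_1(x)F_2(t).
\end{equation}
Put $q=U-i$, and let $\widehat K_\e$ be the Cauchy function of $\ell_\e+q$. Given a bounded interval $I=(a,b)$, we define two operators in $L_2(I)$:
\[
(\mathsf K_\e f)(x)=\int_a^bK_\e(x,t)f(t)\,dt,\qquad (\mathbf K_\e f)(x)=\int_a^xK_\e(x,t)f(t)\,dt .
\]
Then $\ell_\e\mathsf K_\e f=0$ and $\ell_\e\mathbf K_\e f=-f$. The Volterra operator $\widehat{\mathbf K}_\e$ is defined in the same way. Cauchy functions are antisymmetric, so their convergence in $L_2(I\times I)$ is the same as Hilbert--Schmidt convergence of the Volterra operators.

\begin{lemma}\label{LemCauchy}
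{\rm(i)} If $f_-,f_+\in L_2(\R)$ are supported to the left and to the right of $I$ respectively, then for $x,t\in I$
\begin{equation}\label{KfromG}
\langle\cG_\e f_-,f_+\rangle\,\widehat K_\e(x,t)=\cG_\e f_+(x)\,\cG_\e f_-(t)-\cG_\e f_-(x)\,\cG_\e f_+(t).
\end{equation}

{\rm(ii)} The operator $\cG_\e+\widehat{\mathbf K}_\e\colon L_2(I)\to L_2(\R)$ has rank at most two.

{\rm(iii)} $\mathbf K_\e=\Phi(\widehat{\mathbf K}_\e)$, where $\Phi(B)=B(1+qB)^{-1}$. On Volterra operators of Hilbert--Schmidt norm at most $c$, the map $\Phi$ is Lipschitz in that norm, with a constant depending only on $c$ and $\sup_I|q|$.
\end{lemma}

\begin{proof}
The kernel of $\cG_\e$ is $\phi_-(\min\{x,t\})\,\phi_+(\max\{x,t\})$, where $(\phi_+,\phi_-)$ is a frame of $\ell_\e+q$ and $\phi_\pm\in L_2(\R_\pm)$. Since $\widehat K_\e(x,t)=\phi_-(x)\phi_+(t)-\phi_+(x)\phi_-(t)$, we obtain (i) and (ii).

The function $y=\widehat{\mathbf K}_\e f$ solves $\ell_\e y=-f-qy$ with zero data at $a$. Hence $\widehat{\mathbf K}_\e=\mathbf K_\e(1+q\widehat{\mathbf K}_\e)$. A Volterra operator satisfies $\|B^n\|\le\|B\|_{HS}^n/\sqrt{n!}$. This bounds the inverses in the identity $\Phi(B)-\Phi(B_1)=(1+B_1q)^{-1}(B-B_1)(1+qB)^{-1}$.
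\end{proof}

\section{Asymptotics of Zero-Energy Solutions}\label{SecZero}

The three lemmas below are stated for the right half-line. They apply to the left one by reflection, and we then distinguish the two sides by the signs $\pm$. Solutions of \eqref{zero} are taken real and nontrivial.

\begin{lemma}\label{LemRigid}
Suppose that $K_\e$ has a nonzero limit in $L_2(I\times I)$ for some $I=(a,b)$, $0<a<b<\infty$. Then there are real frames $F_\e$ of $\ell_\e$ that converge in $L_{2,\loc}(\R_+)$ to a pair $F$ of solutions of
\[
y''=(\nu^2-\tfrac14)x^{-2}y ,
\]
where $\nu\in[0,\infty)\cup i\R_+$, and $m=W(F_1,F_2)\ne0$. Consequently
\begin{equation}\label{K0}
K_\e(x,t)\to K_0(x,t)=m\sqrt{xt}\ \frac{\sinh(\nu\log(x/t))}{\nu}\qquad\text{in }L_{2,\loc}(\R_+^2),
\end{equation}
where the fraction means $\log(x/t)$ if $\nu=0$.
\end{lemma}

\begin{proof}
Choose real $f_1,f_2\in L_2(I)$ with $k_\e=\langle\mathsf K_\e f_1,f_2\rangle\to1$. By \eqref{Kframe}, the solutions $\mathsf K_\e f_1$ and $\mathsf K_\e f_2$ have Wronskian $k_\e$. So $F_\e=(\mathsf K_\e f_1,k_\e^{-1}\mathsf K_\e f_2)$ is a frame, and it converges in $L_2(I)$ to some $F$. The components of $F$ are linearly independent, since the limit of \eqref{Kframe} is not zero.

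For $t>0$ the row $t^{-1/2}F_{t\e}(tx)$ is another frame of $\ell_\e$. Therefore
\begin{equation}\label{cocycle}
t^{-1/2}F_{t\e}(tx)=F_\e(x)A_\e(t),\qquad A_\e(ts)=A_\e(t)A_{t\e}(s),
\end{equation}
with $A_\e(t)\in SL_2(\R)$. For $t$ near $1$ the components of $F$ are independent on $I\cap t^{-1}I$. For such $t$ the first identity shows that $A_\e(t)$ has a limit $A(t)$, continuous in $t$. By the second identity the limit exists for all $t>0$, and $A(ts)=A(t)A(s)$. Thus $A(t)=t^M$, where $M$ is a real matrix of trace zero.

The first identity now shows that $F_\e$ converges on every interval $tI$, and that $F(tx)=t^{1/2}F(x)t^M$. Hence $F(x)=x^{1/2}F(1)x^M$. Since $M^2=\nu^2$ with $\nu^2=-\det M$, we get $F''=(\nu^2-\frac14)x^{-2}F$. The Wronskian is nonzero because the components are independent.
\end{proof}

We say that a function $y$ has \emph{index} $\gamma$ at $+\infty$ if there are real numbers $\rho(R)\ne0$ such that
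\begin{equation}\label{index}
y(Rx)/\rho(R)\to x^\gamma\quad\text{in }L_{2,\loc}(\R_+)\quad\text{as }R\to\infty .
\end{equation}
It suffices to check this for $R=2^n$, since we may put $\rho(2^nt)=t^\gamma\rho(2^n)$ for $1\le t<2$.

Let $J_0=(0,2)$ and $J_n=(2^n,2^{n+1})$ for $n\ge1$, and let $\|y\|_n$ be the norm in $L_2(J_n)$. A solution of index $\gamma$ satisfies $\|y\|_{n+1}/\|y\|_n\to2^{\gamma+1/2}$. Summing over $n$, we find that
\begin{equation}\label{size}
\|y(R\,\cdot)\|_{L_2(0,1)}=R^{\max\{\gamma,-1/2\}+o(1)},
\end{equation}
and that for $\gamma>-\frac12$ the convergence \eqref{index} also holds in $L_2(0,1)$.

\begin{lemma}\label{LemGrowth}
Assume \eqref{K0} and put $\mu=\re\nu$.

{\rm(i)} For each $\eta>0$ there is $C$ such that all solutions of \eqref{zero} satisfy
\[
C^{-1}2^{(n-k)(1-\mu-\eta)}\|y\|_k\le\|y\|_n\le C\,2^{(n-k)(1+\mu+\eta)}\|y\|_k,\qquad 0\le k\le n .
\]

{\rm(ii)} If $\nu>0$, there is a solution $u$ of index $\frac12-\nu$. Every solution $v$ independent of $u$ has index $\frac12+\nu$, and $\|u\|_n\|v\|_n=O(4^n)$.
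\end{lemma}

\begin{proof}
For large $n$ write $2^{-n/2}y(2^nx)=F_{2^{-n}}(x)c_n$ with $c_n\in\R^2$. Then $\|y\|_n$ is comparable with $2^n|c_n|$, uniformly in $y$ and $n$. By \eqref{cocycle}, $c_{n+1}=B_nc_n$, where $\det B_n=1$ and $B_n\to2^M$. Both $2^M$ and its inverse have spectral radius $2^\mu$, so each is less than $2^{\mu+\eta}$ in a suitable operator norm. This proves (i).

Let $\nu>0$ and $Me_\pm=\pm\nu e_\pm$. Then $Fe_\pm$ is a nonzero multiple of $x^{1/2\pm\nu}$. For $c=c^+e_++c^-e_-\ne0$ put $s(c)=|c^+/c^-|\in[0,\infty]$. For $n\ge n_0$ the matrix $B_n^{-1}$ maps the closed cone $\{s\le1\}$ into itself. By compactness of the set of directions, some solution $u$ has $s(c_n)\le1$ for all $n\ge n_0$. For any such solution $s(c_n)\le4^{-\nu}s(c_{n+1})+o(1)$, so $s(c_n)\to0$. Hence it has index $\frac12-\nu$, and $c_n\to0$.

The vectors $c_n$ of two independent solutions have a constant nonzero determinant, so they cannot both tend to zero. Hence the vectors of $v$ leave the cone, and they never return to it. For them $s(c_{n+1})^{-1}\le4^{-\nu}s(c_n)^{-1}+o(1)$, so $s(c_n)\to\infty$ and $v$ has index $\frac12+\nu$. The last bound holds because the determinant is constant and the two limiting directions differ.
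\end{proof}

For nonoscillatory profiles, condition (A) takes the following form.

\begin{lemma}\label{LemNonosc}
Let $V$ be nonoscillatory. Then \eqref{K0} holds with $m\ne0$ if and only if $\nu\ge0$ and some solution $u$ satisfies \eqref{index} with $\gamma=\frac12-\nu$, together with
\begin{equation}\label{mass}
\rho(R)^2\int_1^x\frac{dt}{u(Rt)^2}\to m\int_1^xt^{2\nu-1}dt\qquad\text{for all }x>0 .
\end{equation}
In this case $m\ge1$. If moreover $\nu=0$, then all solutions have index $\frac12$.
\end{lemma}

\begin{proof}
Put $u_\e(x)=u(x/\e)/\rho(1/\e)$. Then \eqref{index} and \eqref{mass} give $m\ge1$ by Fatou's lemma. They give \eqref{K0} because
\begin{equation}\label{Ku}
K_\e(x,t)=u_\e(x)u_\e(t)\int_t^xu_\e(s)^{-2}ds .
\end{equation}

Conversely, assume \eqref{K0}. Every solution is eventually of one sign. So if $c$ is a limit point of its vectors $c_n/|c_n|$, then $Fc$ does not change sign. For nonreal $\nu$ this is impossible. For $\nu=0$ it makes $Fc$ a multiple of $\sqrt x$, so every solution has index $\frac12$. With Lemma~\ref{LemGrowth} we obtain a solution $u$ of index $\frac12-\nu$ in all cases.

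The coordinates of $u_\e$ in $F_\e$ have a nonzero limit. We can therefore complete $u_\e$ to frames $(u_\e,v_\e)$ converging to a pair $(u_0,v_0)$ with Wronskian $m$. The functions $v_\e/u_\e$ are monotone, with derivative $u_\e^{-2}$. They converge locally in measure to the continuous function $v_0/u_0$, and hence pointwise. As $(v_0/u_0)'=mx^{2\nu-1}$, this is \eqref{mass}.
\end{proof}

\subsection{Resonance and Coupling Number}
Assume (A), and define $\ell_0$ by \eqref{l0} with the parameters from Lemma~\ref{LemRigid}. Put
\[
[y,z]=m_+^{-1}W(y,z)(+0)-m_-^{-1}W(y,z)(-0).
\]
This is a nondegenerate skew form on the four-dimensional space of solutions of $\ell_0y=0$ in $\R\setminus\{0\}$.

Suppose that $\cZ_\e\to\cZ$ in $L_2(-1,1)$ along a sequence. If $z_\e\in\cZ_\e$ converge in $L_2(-1,1)$, then their coordinates in both frames $F^\pm_\e$ converge. Hence $z_\e$ converges in $L_{2,\loc}(\R)$, and we may regard $\cZ$ as a space of solutions of $\ell_0y=0$ in $\R\setminus\{0\}$. The Wronskian of two elements of $\cZ_\e$ is the determinant of their coordinates in either frame. In the limit this gives
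\begin{equation}\label{iso}
[z_1,z_2]=0\qquad\text{for all }z_1,z_2\in\cZ .
\end{equation}

If $\nu_\pm>0$, let $u_\pm$ be the solution of index $\frac12-\nu_\pm$ at $\pm\infty$; it is unique up to a factor. We call $V$ \emph{resonant} if $\nu_+$ and $\nu_-$ are both positive and $u_+,u_-$ are multiples of one solution $u$. We then put
\[
\theta(R)=\int_R^{2R}u\,d\xi\Big/\int_{-2R}^{-R}u\,d\xi .
\]
The limit $\theta$ of $\theta(R)$ in the projective line $\R\cup\{\infty\}$, if it exists, is the \emph{coupling number} of $V$. Since $|\theta(R)|=R^{\nu_--\nu_++o(1)}$, it exists and equals $0$ or $\infty$ when $\nu_+\ne\nu_-$. We write $x_\pm^\gamma$ for $|x|^\gamma\chi_{\R_\pm}(x)$.

\begin{theorem}\label{ThB}
Assume {\rm(A)}. Suppose that $V$ is nonoscillatory, or that $\nu_+$ and $\nu_-$ are both positive.

{\rm(i)} If $V$ is not resonant, then {\rm(B)} holds and $\cZ=\spn\{x_-^{1/2+\nu_-},x_+^{1/2+\nu_+}\}$.

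{\rm(ii)} If $V$ is resonant and $\min\nu_\pm\ge1$, then $\cZ_\e$ converges along no sequence $\e\to0$.

{\rm(iii)} If $V$ is resonant and $\min\nu_\pm<1$, then {\rm(B)} holds if and only if the coupling number $\theta=\theta_+/\theta_-$ exists. In this case $\cZ$ is spanned by
\begin{equation}\label{Ztheta}
\theta_-x_-^{1/2-\nu_-}+\theta_+x_+^{1/2-\nu_+},\qquad
\frac{\theta_+m_-}{\nu_-}\,x_-^{1/2+\nu_-}-\frac{\theta_-m_+}{\nu_+}\,x_+^{1/2+\nu_+}.
\end{equation}
\end{theorem}

\begin{proof}
For a solution $y$, let $y^\e$ be $y(x/\e)$ normalized in $L_2(-1,1)$. Its limits are understood up to a nonzero factor.

(i) Suppose first that $\nu_++\nu_->0$. If one exponent is zero, take for the corresponding $u_\pm$ any solution independent of $u_\mp$. Then $u_+$ has index $\frac12-\nu_+$ at $+\infty$ and the larger index $\frac12+\nu_-$ at $-\infty$. By \eqref{size}, $u_+^\e\to x_-^{1/2+\nu_-}$ in $L_2(-1,1)$. In the same way $u_-^\e\to x_+^{1/2+\nu_+}$.

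Now let $\nu_+=\nu_-=0$, so that $V$ is nonoscillatory. Take a solution with the largest possible number of zeros, and an interval $[-a,a]$ containing them. By Sturm's separation theorem, every solution has at most one zero outside $[-a,a]$. Write $F^-_\e=F_\e^+\Theta_\e$ with $\Theta_\e\in SL_2(\R)$. From any sequence $\e\to0$ extract one along which $\Theta_\e/\|\Theta_\e\|\to\Theta$.

The function $\sqrt{|x|}(b_0+b_1\log|x|)$ changes sign on a half-line unless $b_1=0$. So $F^-c$ changes sign for all $c$ outside one line. For such $c$ the function $F^+\Theta c$ cannot change sign, since otherwise $F^-_\e c$ would have two zeros outside $[-a\e,a\e]$. Hence $F^+\Theta c$ is a multiple of $\sqrt x$ for every $c$. In particular $\Theta$ has rank one, so $\|\Theta_\e\|\to\infty$.

For a suitable $c$, the solutions $F_\e^-c/\|\Theta_\e\|$ therefore tend to $x_+^{1/2}$ in $L_{2,\loc}(\R\setminus\{0\})$. By the lower bound in Lemma~\ref{LemGrowth}(i) they do so in $L_2(-1,1)$. By symmetry $x_-^{1/2}$ is such a limit along a further subsequence. This proves (i).

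(ii) Otherwise a subsequence of $u^\e$ would converge to a unit vector of $L_2(-1,1)$. On each side of the origin this vector would be a multiple of $|x|^{1/2-\nu_\pm}$. Neither power is square integrable at $0$.

(iii) Let $v$ be a solution independent of $u$. By \eqref{size} and the remark after it, every sequence $\e\to0$ has a subsequence with the following properties: $\theta(1/\e)$ tends to some $\theta_+/\theta_-$; $u^\e$ tends to the first function in \eqref{Ztheta}; and $v^\e$ tends to a nonzero combination of $x_\pm^{1/2+\nu_\pm}$. By \eqref{iso} this combination is a multiple of the second function in \eqref{Ztheta}. Different values of $\theta_+/\theta_-$ give different planes, and the assertion follows.
\end{proof}

\subsection{Limit Operator $\cH$}\label{SubLimit}
Assume (A), and let $\cZ$ be the limit of $\cZ_\e$ along some sequence. Denote by $\cM$ the set of $y\in W^2_{2,\loc}(\R\setminus\{0\})$ with $y,\ell_0y\in L_{2,\loc}(\R)$. By Green's formula, $[y,z]$ is defined on $\cM$ and is continuous with respect to the $L_2(-1,1)$-norms of $y,z,\ell_0y,\ell_0z$. We set
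\[
\begin{gathered}
\cH y=\ell_0y+Uy,\\
\cD(\cH)=\{y\in\cM\colon\ y,\ \ell_0y+Uy\in L_2(\R),\ \ [y,z]=0\text{ for all }z\in\cZ\}.
\end{gathered}
\]
This operator is selfadjoint by Lemma~\ref{LemDom} below.

Clearly $\cH$ is a point interaction exactly when $m_\pm=1$ and $\nu_\pm=\frac12$. By Theorem~\ref{ThB}, its boundary conditions are then $y(-0)=y(+0)=0$ in the nonresonant case, and
\begin{equation}\label{bc}
\theta_-y(+0)=\theta_+y(-0),\qquad \theta_+y'(+0)=\theta_-y'(-0)
\end{equation}
in the resonant case.

\section{Which Profiles Have a Solvable Model?}\label{SecHist}

\subsection{Historical Remarks}
\v Seba \cite{Se} stated that a smooth compactly supported profile of mean zero always leads to the Dirichlet conditions. Resonant transmission was later found for step profiles by Christiansen et al.\ \cite{Ch}. Conditions \eqref{bc} with $\theta\ne0,\infty$ were derived by Albeverio, Cacciapuoti and Finco \cite{ACF} for exponentially decaying profiles of nonzero mean, and by Golovaty and Man'ko \cite{GM} for smooth compactly supported ones.

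For $U=0$, Golovaty and Hryniv proved norm resolvent convergence for compactly supported profiles \cite{GH10} (see also \cite{G12}), and then for the Faddeev--Marchenko class $\int(1+|\xi|)|V|\,d\xi<\infty$ \cite{GH13}. The latter is the closest result to Theorem~\ref{ThMain}. They remarked that their theorem apparently does not extend beyond that class, because $V=(1+\xi^2)^{-1}$ gives a Bessel operator as a strong resolvent limit. The eigenvalues tending to $-\infty$ are counted in \cite{GH25} for compactly supported potentials, and Theorem~\ref{ThSpec} is a routine variant of that count.

Several of our tools have counterparts elsewhere. The homogeneous extensions of the Bessel operator on a half-line are described in \cite{BDG}. Rescaling as a link between regular variation and spectral asymptotics goes back to Kasahara's work on strings \cite{Ka}; see \cite{EKT} for canonical systems. Lemma~\ref{LemGrowth} is a version of the Poincar\'e--Perron theorem for recurrences. The relation between the limit of $\xi\int_\xi^\infty V$ and regularly varying solutions, which underlies Proposition~\ref{PropHille}, is due to Howard and Mari\'c; see \cite{Ma}. Finally, Pilipenko and Prykhodko \cite{PP} obtained Bessel and skew Bessel processes as weak limits of rescaled diffusions whose drift has $1/x$ tails. Their list of cases is a probabilistic analogue of Theorem~\ref{ThB}.

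\subsection{Conditions in Terms of the Profile}

\begin{proposition}\label{PropHille}
{\rm(i)} Suppose that the improper integrals and the finite limits
\begin{equation}\label{hille}
h_\pm=\lim_{\xi\to\pm\infty}\xi\int_\xi^{\pm\infty}V(\tau)\,d\tau
\end{equation}
exist. Then {\rm(A)} and {\rm(C)} hold with $m_\pm=1$ and $\nu_\pm^2=h_\pm+\frac14$. If both $h_\pm>-\frac14$, then $V$ is nonoscillatory.

{\rm(ii)} Let $V$ be nonoscillatory, and let $\xi^2V(\xi)$ be bounded above or below near each of $\pm\infty$. Then {\rm(A)} implies that the limits \eqref{hille} exist.
\end{proposition}

\begin{proof}
(i) The primitive $Q_\e(x)=-\int_x^\infty V_\e\,dt$ tends to $-h_+/x$ uniformly on $x\ge1$. With $y_1=y'-Q_\e y$, the equation $\ell_\e y=0$ becomes
\[
y'=Q_\e y+y_1,\qquad y_1'=-Q_\e^2y-Q_\e y_1 .
\]
The function $K_\e(\cdot,t)$ corresponds to the data $(0,1)$ at $t$. By Gronwall's inequality, $K_\e$ converges to the Cauchy function of $y''=h_+x^{-2}y$, uniformly for $x,t\ge1$ with $|x-t|\le2$.

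If $h_+>-\frac14$, then $\sigma=(h_++\frac12)\xi^{-1}-\int_\xi^\infty V\,d\tau$ satisfies $\sigma'+\sigma^2\le V$ for large $\xi$. Hence $\int(|y'|^2+V|y|^2)\,d\xi\ge\int|y'-\sigma y|^2d\xi$ for $y$ supported far enough to the right, which gives nonoscillation.

(ii) Take $u_\e\to x^\gamma$, $\gamma=\frac12-\nu_+$, from Lemma~\ref{LemNonosc}. For one choice of sign and a large constant $C$, the functions
\[
\pm u_\e(x)+C\int_1^x(x-t)t^{-2}u_\e(t)\,dt
\]
are convex on any compact interval in $\R_+$ once $\e$ is small. They converge in $L_{2,\loc}$ to a smooth function, and hence locally in $C^1$. So $u_\e\to x^\gamma$ locally in $C^1$, and $\sigma=u'/u$ satisfies $\xi\sigma(\xi)\to\gamma$. Integrating $V=\sigma'+\sigma^2$ gives $h_+=\gamma^2-\gamma$.
\end{proof}

For profiles with $h_\pm>-\frac14$, Theorems~\ref{ThB} and~\ref{ThMain} thus decide convergence in both settings. In particular, let $h_\pm=0$, as happens for every $V=o(\xi^{-2})$. If $V$ is not resonant, the limit is the Dirichlet operator. If $V$ is resonant, a limit exists exactly when $\theta$ does, and it is given by \eqref{bc}.

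A Faddeev--Marchenko profile has $h_\pm=0$, and its solutions $u_\pm$ have finite nonzero limits at $\pm\infty$. So the theorem of \cite{GH13} is a special case.

\subsection{Examples}
In the first three examples $V=u''/u$, where $u$ is smooth and positive.

\begin{example}
Let $u=1$ for $\xi<0$ and $u=\log\xi$ for large $\xi$. Then $V=-(\xi^2\log\xi)^{-1}$ for large $\xi$, $h_\pm=0$ and $\theta=\infty$. The limit is the point interaction $y(-0)=0$, $y'(+0)=0$. No Faddeev--Marchenko profile produces it. It is one of the two separated members of Kurasov's family of $\delta'$-potentials \cite{Ku}; reflection gives the other.

If instead $u=2+\sin\log\log\xi$ for large $\xi$, then still $V=O((\xi^2\log\xi)^{-1})$. Now $\theta(R)$ has no limit, and $\cH_\e$ does not converge.
\end{example}

\begin{example}
Given $\nu_\pm\ge0$ and $m_\pm\ge1$, let $u=|\xi|^{1/2-\nu_\pm}d(\xi)$ near $\pm\infty$. Here $0<d\le1$, $d=1$ outside a set of finite measure, and $\int_n^{n+1}d^{-2}d\xi=m_\pm$ for large $\pm n$. By Lemma~\ref{LemNonosc}, (A) holds with these parameters. For $\nu_\pm=\frac12$ and $m_\pm=m$, the limit in setting (I) is $-m^{-1}\frac{d^2}{dx^2}+U$ with no interaction at the origin.
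\end{example}

\begin{example}
Let $u=1+\sum_{n\ge2}\varphi(2^{-n}(\xi-4^n))$ with $0\le\varphi\in C_0^\infty(-1,1)$, $\varphi\ne0$. Then (A) and (B) hold with $m_\pm=1$, $\nu_\pm=\frac12$ and $\theta=1$. For $\e=2^{-n}$ and $j=2^n$, the kernel $K_\e$ on $I_j\times I_j$ is a translate of one fixed function different from $x-t$. So (C) fails, and there is a limit in setting (I) but not in setting (II).
\end{example}

\begin{example}
Oscillatory profiles give every mass $m\ne0$. Write $(1,m\xi)=\varrho\,(\cos\psi,\sin\psi)$ with $\varrho\ge1$ and $\psi(0)=0$. Divide the line into short intervals $\Delta$, with $0$ among the endpoints. Choose a smooth $r$ with $0<r\le\varrho$, equal to $\varrho$ except on a small part of each $\Delta$ at its right end, such that $\int_\Delta r^{-2}d\xi\equiv\int_\Delta\psi'd\xi\pmod{2\pi}$.

With $\phi=\int_0^\xi r^{-2}d\tau$, the row $F=r\,(\cos\phi,\sin\phi)$ is a frame for $V=r''/r-r^{-4}$. Outside the small parts, $\phi-\psi$ is at most $(1+|m|)|\Delta|$ in modulus, modulo $2\pi$. If the intervals and the small parts shrink fast enough, then $(1+|\xi|)\,(F-(1,m\xi))\in L_2(\R)$. So \eqref{zero} is in the limit point case, and (A)--(C) hold with $K_0=m(x-t)$ and $\cZ=\spn\{1,x\}$. For $U=0$ and $m=-1$, the norm resolvent limit is $+\frac{d^2}{dx^2}$.
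\end{example}

\subsection{Open Problems}
We estimate the rate of convergence only when $u_\pm$ have finite nonzero limits. We do not treat potentials $U$ that are unbounded without tending to $+\infty$. The hypothesis in \cite{GM} on the size of the coupling function is a separate question and is not addressed here.

\section{Asymptotics of Fundamental Solutions}\label{SecFund}

In this section we assume (A), and that $\cZ_\e\to\cZ$ along some sequence. A kernel and its integral operator are denoted by the same letter.

\begin{lemma}\label{LemT}
There are kernels $T_\e$ such that $\ell_\e T_\e f=f$ for compactly supported $f\in L_2(\R)$, and $T_\e\to T_0$ in $L_{2,\loc}(\R^2)$. The limit vanishes for $xt<0$, and on $\R_\pm^2$
\[
T_0(x,t)=\begin{cases}
\mp K_0(x,t)\,\chi_{\{|x|>|t|\}}&\text{if }\re\nu_\pm<1,\\[3pt]
\dfrac{m_\pm}{2\nu_\pm}\min\{|x|,|t|\}^{1/2+\nu_\pm}\max\{|x|,|t|\}^{1/2-\nu_\pm}&\text{if }\nu_\pm\ge1 .
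\end{cases}
\]
\end{lemma}

\begin{proof}
We take $T_\e(x,t)=\e T(x/\e,t/\e)$, where $T(\cdot,\tau)$ is a fundamental solution of \eqref{zero} with pole $\tau$. By symmetry it suffices to define and estimate it for $\tau>0$. In both cases below we shall have, for some $\kappa\in(0,1]$,
\begin{equation}\label{block}
\|T\|_{L_2(J_n\times J_k)}\le C\,4^{\max\{n,k\}}\,2^{-\kappa|n-k|}.
\end{equation}

Let $\re\nu_+<1$. Put $T(\xi,\tau)=-K(\xi,\tau)\chi_{\{\xi>\tau\}}$. Then $T_\e=0$ for $x<0<t$, and $T_\e\to T_0$ in $L_{2,\loc}(\R_+^2)$. By (A), $\|K\|_{L_2(J_k\times J_k)}\le C4^k$. Lemma~\ref{LemGrowth}(i), applied to $K(\cdot,\tau)$, gives \eqref{block} with any $\kappa<1-\re\nu_+$.

Let $\nu_+\ge1$. Put $u=u_+$ and choose a solution $v$ with $W(u,v)=1$. If also $\nu_-\ge1$, take $v$ proportional to $u_-$; this is possible by Theorem~\ref{ThB}(ii). Set
\[
T(\xi,\tau)=v(\min\{\xi,\tau\})\,u(\max\{\xi,\tau\}).
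\]
By Lemma~\ref{LemGrowth}(ii), $\|u\|_n\|v\|_n\le C4^n$, and $\|v\|_k\le C2^{k-n}\|v\|_n$ for $k\le n$. This gives \eqref{block} with $\kappa=1$. The same lemma gives
\[
\e\,v(x/\e)\,u(t/\e)=b_\e\bigl(x^{1/2+\nu_+}t^{1/2-\nu_+}+o(1)\bigr)\qquad\text{in }L_{2,\loc}(\R_+^2)
\]
with some numbers $b_\e$. Subtracting the same formula with $x$ and $t$ interchanged, and comparing with \eqref{K0}, we get $b_\e\to m_+/(2\nu_+)$. Thus $T_\e\to T_0$ in $L_{2,\loc}(\R_+^2)$.

Still in this case, the norm of $T_\e$ on $(-a,0)\times(0,a)$ equals
\[
\e^2\,\|v\|_{L_2(-a/\e,0)}\,\|u\|_{L_2(0,a/\e)}.
\]
The norm of $u$ is $\e^{o(1)}$ by \eqref{size}. The norm of $v$ is $\e^{o(1)}$ if $\nu_-\ge1$, and at most $\e^{-1-\re\nu_-+o(1)}$ if $\re\nu_-<1$. So the product tends to zero.

Finally, sum the squares of \eqref{block}. For $\e<b$, the norm of $T_\e$ on the part of $(0,a)^2$ where $\min\{x,t\}<b$ is at most $C_ab^\kappa$. Hence in both cases $T_\e\to T_0$ on the whole square $(0,a)^2$.
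\end{proof}

From now on $\cZ_\e$ and $\cZ$ are regarded as complex spaces.

\begin{lemma}\label{LemDom}
Let $J=(-a,a)$ with $a\ge1$. For $f\in L_2(J)$ we have $T_0f\in\cM$ and $\ell_0T_0f=f$. A function $y\in\cM$ satisfies $[y,z]=0$ for all $z\in\cZ$ if and only if $y-T_0(\chi_J\ell_0y)$ coincides on $J$ with an element of $\cZ$. The operator $\cH$ is selfadjoint.
\end{lemma}

\begin{proof}
Let $f,g\in L_2(J)$ vanish near the origin. Then $\ell_0T_0f=f$ by the formula for $T_0$. Near $\pm0$ the function $T_0f$ vanishes if $\re\nu_\pm<1$, and is a multiple of $|x|^{1/2+\nu_\pm}$ if $\nu_\pm\ge1$. In the latter case each $z\in\cZ$ is also such a multiple, being square integrable. Hence
\[
[T_0f,z]=0,\qquad [T_0f,T_0g]=0 .
\]
By continuity all these relations extend to arbitrary $f,g\in L_2(J)$.

By \eqref{iso} and a count of dimensions, $\cZ$ is its own skew-orthogonal complement among the solutions of $\ell_0y=0$. This gives the second assertion. It also follows that $[y_1,\bar y_2]=0$ for $y_1,y_2\in\cD(\cH)$.

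The function $m_\pm U$ is bounded below in both settings, since $m_\pm\ge1$ in setting (I). So $\ell_0+U$ is in the limit point case at $\pm\infty$, and $\cH$ is symmetric. Its domain contains $C_0^\infty(\R\setminus\{0\})$, as well as the elements of $\cZ$ cut off smoothly outside a neighborhood of the origin. Testing with these functions shows that $\cH^*\subset\cH$.
\end{proof}

\section{Justification of Solvable Models}\label{SecJust}

\subsection{Convergence Theorem}

\begin{theorem}\label{ThMain}
In setting {\rm(I)}, the operators $\cH_\e$ converge as $\e\to0$ in the norm resolvent sense to a selfadjoint operator if and only if {\rm(A)} and {\rm(B)} hold. In setting {\rm(II)}, they do so if and only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold. The limit is the operator $\cH$ of Subsection~\ref{SubLimit}.
\end{theorem}

The proof rests on three lemmas. Put $\cG=(\cH-i)^{-1}$.

\begin{lemma}\label{LemLocal}
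Assume {\rm(A)}, and let $\cZ_\e\to\cZ$ along a sequence. Then along this sequence $\|\chi_J(\cG_\e-\cG)\|\to0$ and $\|(\cG_\e-\cG)\chi_J\|\to0$ for every bounded interval $J$.
\end{lemma}

\begin{proof}
Let $f_\e\to f$ weakly. Pass to a subsequence along which $y_\e=\cG_\e f_\e$ converges weakly to some $y$. For $J=(-a,a)$ with $a\ge1$, the functions $g_\e=\chi_J(f_\e-qy_\e)$ converge weakly to $g=\chi_J(f-qy)$. By Lemma~\ref{LemT}, $T_\e g_\e\to T_0g$ in the norm of $L_2(J)$.

On $J$ the differences $y_\e-T_\e g_\e$ belong to $\cZ_\e$ and converge weakly. Hence they converge in norm to an element of $\cZ$. Since $a$ is arbitrary, Lemma~\ref{LemDom} shows that $y=\cG f$. Thus $\chi_J\cG_\e f_\e\to\chi_J\cG f$ in norm.

The same argument with $T_0$ and $\cZ$ in place of $T_\e$ and $\cZ_\e$ gives $\chi_J\cG f_\e\to\chi_J\cG f$. As this holds for every weakly convergent sequence, the first assertion follows. For the second, replace $i$ by $-i$ and take adjoints.
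\end{proof}

\begin{lemma}\label{LemNec}
If $\cH_\e$ converges in the norm resolvent sense to a selfadjoint operator $\widetilde\cH$, then {\rm(A)} and {\rm(B)} hold and $\widetilde\cH=\cH$.
\end{lemma}

\begin{proof}
The limit $\widetilde\cG=(\widetilde\cH-i)^{-1}$ is injective and is symmetric with respect to $\langle\cdot,\cdot\rangle$. Moreover, $\chi_J\widetilde\cG$ is compact for bounded $J$.

Suppose that $\chi_{(b,\infty)}\widetilde\cG\chi_{(-\infty,a)}=0$ whenever $0<a<b$. Then $\widetilde\cG$ commutes with $\chi_\Delta$ for every interval $\Delta\subset(1,2)$. So $\|\widetilde\cG\chi_{(1,2)}\|$ is the maximum of $\|\chi_\Delta\widetilde\cG\|$ over the intervals of any partition of $(1,2)$. By compactness this maximum tends to zero with the mesh, which contradicts injectivity.

Hence there are $I=(a,b)$ with $a>0$, and $f_\pm$ as in Lemma~\ref{LemCauchy}, such that $\langle\widetilde\cG f_-,f_+\rangle\ne0$. By \eqref{KfromG}, $\widehat K_\e$ converges in $L_2(I\times I)$. The limit is not zero, since otherwise $\widetilde\cG\chi_I$ would have finite rank by Lemma~\ref{LemCauchy}(ii). By Lemma~\ref{LemCauchy}(iii), $K_\e$ also has a nonzero limit. Lemma~\ref{LemRigid} and the same argument on $\R_-$ give (A).

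Now let $z_\e\in\cZ_\e$ be bounded in $L_2(-1,1)$. Their coordinates in the frames $F^\pm_\e$ are bounded. The Gram matrix of $F_\e^+$ in $L_2(1,2)$ has an invertible limit. So by \eqref{Kframe} there are functions $g_\e$, supported in $[1,2]$ and bounded in $L_2$, with $\int_1^2K_\e(x,t)g_\e(t)\,dt=z_\e(x)$. Put $y_\e=z_\e$ on $[-1,1]$ and
\[
y_\e(x)=z_\e(x)-\int_1^xK_\e(x,t)g_\e(t)\,dt\qquad\text{for }x>1,
\]
and define $y_\e$ similarly for $x<-1$. Then $y_\e\in\cD(\cH_\e)$ vanishes outside $J=(-2,2)$, and $f_\e=(\cH_\e-i)y_\e$ is bounded in $L_2$. Therefore $y_\e=\chi_J\widetilde\cG f_\e+o(1)$ has a convergent subsequence.

Apply this to orthonormal bases of $\cZ_\e$. We see that every sequence $\e\to0$ has a subsequence along which $\cZ_\e$ converges to some $\cZ$. By Lemma~\ref{LemLocal}, the corresponding operator $\cH$ equals $\widetilde\cH$. By Lemma~\ref{LemDom}, $\cZ$ consists of the restrictions to $(-1,1)$ of those $y\in\cD(\widetilde\cH)$ for which $\ell_0y=0$ there. So $\cZ$ does not depend on the subsequence, which is (B).
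\end{proof}

\begin{lemma}\label{LemC}
Let $U=0$, and assume {\rm(A)} and {\rm(B)}. Then $\|\cG_\e-\cG\|\to0$ if and only if {\rm(C)} holds.
\end{lemma}

\begin{proof}
Assume (C), so that $d_\e=\sup_{|j|\ge2}\|K_\e-K_0\|_{L_2(I_j\times I_j)}\to0$. Take a smooth partition of unity $\zeta_0+\sum_{|j|\ge2}\zeta_j=1$, bounded in $C^2$, with $\zeta_j$ supported in $I_j$ and $\zeta_0$ supported in $(-2,2)$. Given $f\in L_2(\R)$, put
\[
y=\cG f,\qquad y_j=\zeta_jy,\qquad f_j=(\cH-i)y_j .
\]
The $W_2^2$-norm of $y$ on $|x|>1$ is at most $C\|f\|$, so $\sum\|f_j\|^2\le C\|f\|^2$. By Lemma~\ref{LemLocal}, $\|(\cG_\e-\cG)f_0\|\le o(1)\|f\|$.

Let $|j|\ge2$, $I=I_j$ and $g_j=\ell_0y_j$. Then $\|g_j\|\le\|f_j\|$, $\mathsf K_0g_j=0$ and $y_j=-\mathbf K_0g_j$. Let $P_\e$ be the orthogonal projection onto $\cZ_\e$ in $L_2(I_j)$. The operator $\mathsf K_\e$ is real, antisymmetric and of rank two, so $\|\mathsf K_\e g\|=\|\mathsf K_\e\|\,\|P_\e g\|$. By \eqref{K0}, the norms $\|K_0\|_{L_2(I_j\times I_j)}$ lie between two positive constants independent of $j$. Hence $\|P_\e g_j\|\le Cd_\e\|f_j\|$.

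Put $g_j^\e=g_j-P_\e g_j$ and $y_j^\e=-\mathbf K_\e g_j^\e$. Since $g_j^\e$ is orthogonal to $\cZ_\e$, the function $y_j^\e$ has zero Cauchy data at both ends of $I_j$. Extended by zero, it satisfies $\cH_\e y_j^\e=g_j^\e$, and
\[
\|y_j^\e-y_j\|+\|g_j^\e-g_j\|\le Cd_\e\|f_j\| .
\]
Let $Y=\sum y_j$ and $Y_\e=\sum y_j^\e$, with sums over $|j|\ge2$. Each point lies in at most two intervals $I_j$. Therefore
\[
(\cG_\e-\cG)(f-f_0)=Y_\e-Y+\cG_\e\bigl((\cH-i)Y-(\cH_\e-i)Y_\e\bigr)
\]
has norm at most $Cd_\e\|f\|$. This proves sufficiency.

Conversely, let $\|\cG_\e-\cG\|\to0$. Choose $\varkappa$ with $\varkappa^2=-im_+$ and $\re\varkappa>0$. The equation $\ell_0\psi=i\psi$ has a solution with $\psi\sim e^{-\varkappa x}$ and $\psi'\sim-\varkappa e^{-\varkappa x}$ as $x\to+\infty$. Let $\zeta$ be smooth, equal to $0$ for $x\le-2$ and to $1$ for $x\ge-1$. For $j\ge3$ put
\[
y=e^{\varkappa j}\zeta(\cdot-j)\psi,\qquad f_-=(\cH-i)y,\qquad f_+=\bar y\,\chi_{(j+1,\infty)} .
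\]
The functions $f_\pm$ are supported on the two sides of $I_j$. Their norms are bounded, and $\langle\cG f_-,f_+\rangle=\|f_+\|^2\ge c>0$, uniformly in $j$. By \eqref{KfromG}, $\widehat K_\e$ is bounded and convergent in $L_2(I_j\times I_j)$, uniformly in $j\ge3$. By Lemma~\ref{LemCauchy}(iii) so is $K_\e$. The case $j=2$ is covered by \eqref{K0}, and negative $j$ are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Lemma~\ref{LemNec} shows that (A) and (B) are necessary, and identifies the limit. Assume that they hold. In setting (I), Lemma~\ref{LemLocal} gives weak convergence $\cG_\e\to\cG$, so the bound \eqref{tail} passes to $\cG$. Together with Lemma~\ref{LemLocal}, this gives norm convergence. In setting (II) we may take $U=0$, because a fixed bounded selfadjoint perturbation does not affect norm resolvent convergence. Then Lemma~\ref{LemC} applies.
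\end{proof}

\begin{corollary}\label{CorEig}
In setting {\rm(I)}, conditions {\rm(A)} and {\rm(B)} hold if and only if there is a selfadjoint operator $\widetilde\cH$ with discrete spectrum $\lambda_1\le\lambda_2\le\cdots$ such that, for every $k$,
\[
\lambda^\e_{k+N}\to\lambda_k,\qquad \dist\bigl(y^\e_{k+N},\ker(\widetilde\cH-\lambda_k)\bigr)\to0 .
\]
In this case $\widetilde\cH=\cH$.
\end{corollary}

\begin{proof}
Put $\lambda_*=\inf U-1$. By Theorem~\ref{ThSpec}, for small $\e$ the operators $(\cH_\e-\lambda_*)^{-1}$ are compact and have norm at most one. Their negative parts tend to zero, and their positive eigenvalues are $(\lambda^\e_{k+N}-\lambda_*)^{-1}$. By the minimax principle and the spectral theorem, their norm convergence to $(\widetilde\cH-\lambda_*)^{-1}$ is equivalent to the stated relations.
\end{proof}

\begin{corollary}\label{CorPoint}
In setting {\rm(I)}, $\cH_\e$ converges to a point interaction if and only if \eqref{zero} has solutions $u_+$ and $u_-$ with
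\begin{equation}\label{A2}
\frac1{R^2}\int_R^{2R}u_\pm(\pm\xi)^2\,d\xi\int_R^{2R}\frac{d\xi}{u_\pm(\pm\xi)^2}\to1\qquad\text{as }R\to\infty,
\end{equation}
and either $u_+,u_-$ are independent, or they are proportional and $\theta\in\R\cup\{\infty\}$ exists. The limit is given by the Dirichlet conditions in the first case and by \eqref{bc} in the second.
\end{corollary}

\begin{proof}
By Theorems~\ref{ThB} and~\ref{ThMain}, it suffices to show that \eqref{A2} is equivalent to (A) with $m_\pm=1$ and $\nu_\pm=\frac12$, the solutions $u_\pm$ being those of index zero. One direction is Lemma~\ref{LemNonosc}.

Assume \eqref{A2}. Let $u_\e$ be the multiple of $u_+(x/\e)$ that is positive on $[1,2]$ and satisfies $\int_1^2u_\e^2dx=\int_1^2u_\e^{-2}dx$. Then $\int_1^2(u_\e-u_\e^{-1})^2dx\to0$. Since $1$ lies between $u_\e$ and $u_\e^{-1}$, both tend to $1$ in $L_2(1,2)$. Now \eqref{Ku} gives $K_\e\to x-t$. By Lemma~\ref{LemGrowth}(ii), $u_+$ has index $0$ or $1$, and $u_\e\to1$ excludes the latter.
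\end{proof}

\subsection{Rate of Convergence}
Suppose that \eqref{zero} has solutions with $u_\pm(\xi)\to1$ as $\xi\to\pm\infty$. Choose a bounded nonincreasing function $\omega$, with $\omega(1)>0$ and $\omega(+\infty)=0$, such that
\begin{equation}\label{omega}
|u_\pm(\xi)-1|\le\omega(|\xi|)\qquad\text{for }\pm\xi\ge0 .
\end{equation}
Then \eqref{A2} holds, and $\cH$ is a point interaction. In the resonant case $u_-=\theta u_+$ with $\theta\ne0,\infty$. Put
\[
r_p=r_p(\e)=\Bigl(\int_0^1\omega(x/\e)^p\,dx\Bigr)^{1/p},\qquad p=1,2 .
\]
By monotonicity of $\omega$,
\begin{equation}\label{rprop}
c\,\e\le r_1\le r_2,\qquad c\sqrt\e\le r_2,\qquad \min\{|x|,1\}\,\omega(|x|/\e)\le r_1 .
\end{equation}

\begin{theorem}\label{ThRate}
Assume \eqref{omega}. Let $r=r_2$ if $V$ is resonant and $r=r_1$ otherwise. In both settings $\|\cG_\e-\cG\|\le Cr$ for small $\e$. In setting {\rm(I)}, for every $k$ and small $\e$,
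\[
|\lambda^\e_{k+N}-\lambda_k|\le C_k\,r_1,\qquad \dist\bigl(y^\e_{k+N},\ker(\cH-\lambda_k)\bigr)\le C_k\,r .
\]
\end{theorem}

For a Faddeev--Marchenko profile, the standard bounds for the Jost solutions \cite[Proposition~2.1]{GH13} allow
\[
\omega(\xi)=\chi_{[0,1]}(\xi)+C\int_{|\tau|>\xi}(1+|\tau|)|V(\tau)|\,d\tau .
\]
If $\int(1+\xi^2)|V|\,d\xi<\infty$, then $r_p=O(\e^{1/p})$, which gives \eqref{GMest}. If $V=O(|\xi|^{-2-\beta})$ with $\beta>0$, we may take $\omega=C(1+\xi)^{-\beta}$. Then $r_p$ has order $\e^{\min\{\beta,1/p\}}$, with an extra factor $|\log\e|^{1/p}$ when $\beta=1/p$.

\begin{proof}
Let $y\in\cD(\cH_\e)$ and $v\in\cD(\cH)$ have graph norms bounded independently of $\e$, and put $f=\cH_\e y$, $f_0=\cH v$. We estimate
\[
E=\langle f,v\rangle-\langle y,f_0\rangle .
\]
Adding a constant to $U$ does not change $E$, so we assume $U\ge1$. Fix $a>0$ with $\omega(a)\le\frac12$, and put $\delta=a\e$ and $\Omega=\{|x|>\delta\}$. For $\pm x\ge\delta$ set
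\[
w=u_\pm(x/\e),\qquad g=y/w,\qquad p=w^2g'=W(w,y).
\]
Then $\frac12\le w\le\frac32$ and $p'=w(Uy-f)$.

\emph{Step 1: bounds on $\Omega$.} On $[\delta,1]$ we have $p=p(\delta)+O(1)$ and
\[
g(x)=g(\delta)+p(\delta)\int_\delta^xw^{-2}dt+O(1).
\]
Since $g$ is bounded in $L_2$, the numbers $g(\delta)$ and $p(\delta)$ are bounded. The left side is similar. So $g$ and $p$ are uniformly bounded on $\delta\le|x|\le1$. Integrating $(p\bar g)'=w^2|g'|^2+U|y|^2-f\bar y$ gives
\[
\int_\Omega\bigl(|g'|^2+U|g|^2\bigr)dx\le C .
\]
Here and below we integrate first for compactly supported $y$, and then use that such $y$ form a core. In the same way $v$ and $v'$ are bounded on $0<|x|\le1$, and $\int(|v'|^2+U|v|^2)\,dx\le C$.

\emph{Step 2: the inner interval.} The function $Y(\xi)=y(\e\xi)$ solves \eqref{zero} on $[-a,a]$ up to a right-hand side of $L_1$-norm $O(\e^{3/2})$. The difference $Y-g(\pm\delta)u_\pm$ vanishes at $\pm a$, and its derivative there is $\e p(\pm\delta)/u_\pm(\pm a)$. Hence, for both signs,
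\begin{equation}\label{inner}
Y=g(\pm\delta)u_\pm+O(\e)\qquad\text{uniformly on }[-a,a].
\end{equation}
In particular $y$ is bounded on $[-1,1]$.

In the nonresonant case $u_\pm$ are independent, so $g(\pm\delta)=O(\e)$. Consequently $|y(x)|+|v(x)|\le C(\e+|x|)$ on $[-1,1]$. In the resonant case,
\begin{equation}\label{match}
g(\delta)=\theta g(-\delta)+O(\e),\qquad
\theta p(\delta)-p(-\delta)=\int_{-\delta}^\delta u_-(x/\e)(Uy-f)\,dx .
\end{equation}

\emph{Step 3: a Green identity.} Integrating $(pv-gv')'$ over $\Omega$ gives
\begin{equation}\label{green}
\int_\Omega(wfv-f_0g)\,dx=\int_\Omega(w^2-1)(g'v'+Ugv)\,dx+B,
\end{equation}
where $B=(pv-gv')\big|_{-\delta}^{\delta}$. By Step 1 and \eqref{rprop}, the integral on the right is $O(r_1)$. In the nonresonant case $B=O(\e)$. In the resonant case, \eqref{match} and \eqref{bc} give
\[
|B|\le C\Bigl(\e+\int_{-\delta}^\delta(|f|+|f_0|)\,dx\Bigr)\le C\sqrt\e .
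\]
The left-hand side of \eqref{green} equals
\begin{equation}\label{rest}
E+\int_\Omega(w-1)(fv+f_0g)\,dx-\int_{-\delta}^\delta(fv-f_0y)\,dx .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{rprop}, these two integrals are $O(r_2)$. In the nonresonant case they are $O(r_1)$, by the bound for $|y|+|v|$ in Step 2. Thus $E=O(r)$. For $y=\cG_\e\varphi$ and $v=\cG\psi$ we have $E=\langle(\cG-\cG_\e)\varphi,\psi\rangle$, which proves the resolvent estimate.

\emph{Step 4: eigenpairs.} Take $y=y^\e_{k+N}$ real, and let $v$ be its normalized projection onto $\ker(\cH-\lambda_k)$. By Corollary~\ref{CorEig}, $\langle y,v\rangle\to1$. Now $f$ and $f_0$ are bounded on $[-1,1]$. So $B=O(\e)$, and both integrals in \eqref{rest} are $O(r_1)$. Hence
\[
(\lambda^\e_{k+N}-\lambda_k)\langle y,v\rangle=E=O(r_1).
\]
It follows that $\|(\cG-(\lambda_k-i)^{-1})y\|=O(r)$. Since $\lambda_k$ is isolated, the spectral theorem gives the last estimate.
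\end{proof}

We finish by showing that these orders are attained. Resonant profiles with the tails prescribed below are given by $V=u''/u$ with $u>0$. Adding a nonnegative nonzero function from $C_0^\infty(\R)$ makes them nonresonant.

\begin{proposition}
In setting {\rm(I)}, assume \eqref{omega}. Let $\lambda_k$ be simple, with real normalized eigenfunction $v$, and write $\lambda^\e=\lambda^\e_{k+N}$, $y=y^\e_{k+N}$.

{\rm(i)} If $V\ne0$ is resonant and $v(+0)\ne0$, then $\|y-v\|\ge c\sqrt\e$. If moreover $u_+=1+\xi^{-\beta}$ for large $\xi$ and $\omega=C(1+\xi)^{-\beta}$, then $\|y-v\|\ge c\,r_2$.

{\rm(ii)} Let $V$ be nonresonant, $u_+=1+\xi^{-\beta}$ for large $\xi$, and $v=0$ on $\R_-$. Then
\[
\lambda^\e-\lambda_k=\begin{cases}
\e^\beta\bigl(\beta(\beta+1)\int_0^\infty x^{-\beta-2}v^2dx+o(1)\bigr),&0<\beta<1,\\
\e|\log\e|\,\bigl(2v'(+0)^2+o(1)\bigr),&\beta=1,\\
\e\,\bigl(s\,v'(+0)^2+o(1)\bigr),&\beta>1 .
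\end{cases}
\]
Here $s=\lim_{\xi\to+\infty}(\xi-\phi(\xi))$ and $\phi=u_-/(W(u_+,u_-)\,u_+)$. The last formula also holds for translates of $V$, and a translation by $\tau$ adds $\tau$ to $s$.
\end{proposition}

\begin{proof}
Choose the sign of $y$ so that $\|y-v\|=O(r_2)$, and keep the notation of the last proof. On $\delta<|x|<1$, the functions $g-v$, $(p-v')'$ and $(g-v)'-(p-v')$ are all $O(r_2)$ in $L_2$. Arguing as in Step 1, we obtain
\begin{equation}\label{unif}
\max_{\delta\le|x|\le1}\bigl(|g-v|+|p-v'|\bigr)=O(r_2).
\end{equation}

(i) By \eqref{inner} and \eqref{unif}, $y(\e\xi)\to v(+0)u_+(\xi)$ on $[-a,a]$, while $v(\e\xi)$ tends to a step function. Choose $a$ so that $u_+$ is not constant on $[-a,a]$. This gives the first bound.

For the second, use $y-v=(w-1)v+w(g-v)$. For small fixed $b>0$ and $\e<\e(b)$,
\[
\|y-v\|_{L_2(\delta,b)}\ge\bigl(c\,b^{\max\{1/2-\beta,\,0\}}-C\sqrt b\,\bigr)\,r_2 ,
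\]
with $c$ and $C$ independent of $b$. The bracket is positive for small $b$.

(ii) Identity \eqref{green} reads
\[
(\lambda^\e-\lambda_k)\int_\delta^\infty gv\,dx=\int_\delta^\infty(w^2-1)\bigl(g'v'+(U-\lambda^\e)gv\bigr)dx+B,
\]
where $B=O(\e)$ and the integral on the left tends to $1$. On $(\delta,1)$ we use \eqref{unif}. On $(1,\infty)$, Step 1 shows that $g\to v$ weakly in the norm $(\int(|g'|^2+U|g|^2)dx)^{1/2}$.

For $\beta<1$, the right-hand side divided by $\e^\beta$ therefore tends to
\[
2\int_0^\infty x^{-\beta}\bigl(v'^2+(U-\lambda_k)v^2\bigr)dx=\int_0^\infty x^{-\beta}(v^2)''dx ,
\]
and we integrate by parts twice. For $\beta\ge1$, the leading part of the integral is $\int_\delta^1(1-w^{-2})pv'\,dx$. For $\beta=1$ it is asymptotic to $2v'(+0)^2\e|\log\e|$.

Let $\beta>1$. Since $\phi'=u_+^{-2}$, the integral equals $\e\,v'(+0)^2(s-a+\phi(a))+o(\e)$. The Wronskian of $u_-(x/\e)$ and $y$ is $p(-\delta)=o(1)$ at $-\delta$, and it changes by $o(1)$ across $[-\delta,\delta]$. At $\delta$ it equals $W(u_+,u_-)\bigl(\phi(a)p(\delta)-g(\delta)/\e\bigr)$. Hence $g(\delta)/\e\to\phi(a)v'(+0)$, and $B=\e\,v'(+0)^2(a-\phi(a))+o(\e)$. Adding the two terms gives the last formula. This argument used only that $u_+-1=O(\xi^{-\beta})$, so it applies to translates.
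\end{proof}

In particular, for resonant profiles the order $\sqrt\e$ in \eqref{GMest} cannot be replaced by the order $\e$ that appears in \cite[Lemma~6.6]{GM}. For nonresonant profiles Theorem~\ref{ThRate} confirms the latter order.

\end{document}
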